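\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\s}{\mathcal S}
\newcommand{\p}[1]{{\mathcal P}_{#1}}
\newcommand{\K}{\mathrm{Knots}}
\newcommand{\T}{\mathcal K}

\begin{document}
\title[Finite-type invariants without strand-tripling]{Finite-type knot invariants based on local moves, without strand-tripling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conant, Mostovoy and Stanford attached a theory of finite-type knot invariants to each normal subgroup $\G$ of the pure braid group $\p{\infty}$. They proved the analogues of Goussarov's theorems when $\G$ is stable under tripling strands. We prove these theorems for a larger class of subgroups, which includes the group of braids undone by an arbitrary local move. We also extend the classification to all knots that are invertible modulo $\G$, and describe the non-additive invariants. Examples show that neither an assumption on $\G$ nor invertibility can be omitted.

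Two further results answer questions of the same authors. Knots are equivalent modulo the $k$-th derived subgroup of $\p{\infty}$ exactly when they have the same Vassiliev invariants of order less than $2^k$. Every Vassiliev invariant of $S$-equivalence, with values in any abelian group, is a function of the Conway polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Goussarov \cite{g1} discovered that knots modulo Vassiliev invariants of bounded order form a group under connected sum. The resulting equivalence relations were described by means of local moves by Goussarov \cite{g2} and Habiro \cite{habiro}, and by means of the lower central series of the pure braid groups by Stanford \cite{stanford}. It is natural to ask how much of this survives when the crossing change is replaced by another move.

Conant, Mostovoy and Stanford \cite{cms} represent a move by the normal subgroup $\G\subset\p{\infty}$ of the braids that it undoes. Such a subgroup defines $\G$-finite-type invariants and relations of $\gamma_n\G$-equivalence. The main theorem of \cite{cms} concerns the $\G$-trivial knots, that is, those $\G$-equivalent to the unknot. It says that their $\gamma_n\G$-equivalence classes form a group, and are separated by the invariants of order less than $n$, \emph{provided that $\G$ is stable under tripling strands}. This proviso is restrictive. It fails already for the move that inserts two full twists into a pair of strands.

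Taniyama and Yasuhara \cite[Section 4]{ty2} treat a wide class of moves by other means. They produce each higher move by passing a band of the previous one through an arbitrary arc. They obtain groups, and a classification by invariants of order one with respect to the previous move. Roughly speaking, their tower corresponds to repeated commutators with all of $\p{\infty}$ rather than to $\gamma_n\G$, and they do not classify knots by the invariants of order $n$ of the original move.

\medskip

The greater part of this paper is devoted to removing the proviso. We call $\G$ \emph{local} if a braid of $\G$ stays in $\G$ when it is moved to other strands or turned upside down, in a way that respects the orientation of the knot (Definition~\ref{def:local}). The braids undone by any local move form a local subgroup.

\begin{thm}\label{thm:main}
Let $\G$ be a normal subgroup of $\p{\infty}$ which is either local or stable under strand-tripling, and let $n\geq1$.
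\begin{enumerate}
\item The $\gamma_n\G$-equivalence classes of $\G$-trivial knots form an abelian group under connected sum.
\item Suppose that $K\#K^*$ is $\G$-trivial for some knot $K^*$. Then a knot is $\gamma_n\G$-equivalent to $K$ if and only if it has the same $\G$-finite-type invariants of order less than $n$ as $K$.
\item An invariant of $\G$-trivial knots has order less than $n$ if and only if it is constant on $\gamma_n\G$-equivalence classes and vanishes on
$$(K_1-1)\#\cdots\#(K_m-1)$$
whenever each $K_i$ is $\gamma_{n_i}\G$-trivial and $n_1+\cdots+n_m\geq n$.
\end{enumerate}
\end{thm}

Here $1$ is the unknot. The theorem of \cite{cms} consists of (1) and (2) for tripling-stable $\G$ and $\G$-trivial $K$. For Vassiliev invariants, a description such as (3) is due to Habiro \cite[Section 6]{habiro}.

Both hypotheses on $\G$ imply a single identity, which compares the product of braids with the connected sum of knots. The theorem follows from this identity, and not only for the lower central series (Theorem~\ref{thm:general}). In Section~\ref{sec:examples} we show that (2) fails for some normal subgroups, even when $K$ is the unknot, and that for local subgroups it can fail when $K^*$ does not exist.

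Several ideas in the proof have earlier sources. Stanford \cite[Proposition 1.37]{stanford} slides one braid past another inside a closed braid at the cost of commutators. Exchanging the feet of bands is a basic step in \cite{habiro,ty1}. The induction on relators comes from \cite{stanford,cms}. The new step is Lemma~\ref{lem:pages}. It puts two braids on different pages of an open book whose binding is the unknot, where they can pass each other without any cabling.

\medskip

Next we consider the derived series. Knots also form groups modulo its terms \cite{stanford,cms}. Problem~2 of \cite{cms} asks whether these groups are related to known invariants, and whether they carry concordance information. We answer this for $\G=\p{\infty}$. Say that $\p{\infty}$ is a \emph{commutator subgroup of weight $1$}, and that $[\N_1,\N_2]$ is a commutator subgroup of weight $n_1+n_2$ if each $\N_i$ is one of weight $n_i$. The $k$-th derived subgroup has weight $2^k$.

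\begin{thm}\label{thm:derived}
Let $\N$ be a commutator subgroup of weight $n$. Two knots are $\N$-equivalent if and only if they have the same Vassiliev invariants of order less than $n$.
\end{thm}

Thus the derived series gives Goussarov's groups again, and sees nothing that Vassiliev invariants do not see. This contrasts with its geometric analogue, symmetric grope cobordism \cite{ct}.

\medskip

Finally we turn to the invariants of order zero for the doubled-delta move. By \cite{ns}, these are the invariants of $S$-equivalence. Murakami and Ohtsuki \cite{mo} showed that the rational Vassiliev invariants among them come from the Conway polynomial. In \cite{cms} this was extended to additive invariants with values in a group without $2$-torsion, using certain additive polynomials $pc_{2j}$ in the Conway coefficients. Problems 4 and 5 of \cite{cms} ask whether these two restrictions are needed. They are not.

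\begin{thm}\label{thm:S}
Let $f$ be a Vassiliev invariant of order at most $n$, where $n\geq2$, with values in any abelian group. Suppose that $f$ is an invariant of $S$-equivalence, and put $m=\lfloor n/2\rfloor$. Then $f$ is a function of $pc_2,\ldots,pc_{2m}$ and, if $n$ is odd, of $pc_{2m+2}\bmod 2$. If $f$ is additive, this function is a homomorphism.
\end{thm}

This is a short deduction from the diagram calculations of \cite{cms}.

\subsection*{Some notation}
We write $\p{N}\subset B_N$ for the pure and full braid groups on $N$ strands, and $\p{\infty}\subset B_\infty$ for their direct limits. The standard generators of $B_\infty$ are $\sigma_i$. In a product $xy$ the braid $x$ is on top. We put $[x,y]=xyx^{-1}y^{-1}$, $x^y=y^{-1}xy$ and $\gamma_1\G=\G$. Connected sum, closure of braids and knot invariants are extended linearly.

\section{Local moves and subgroups of the pure braid group}

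\subsection{Knots modulo a subgroup.}
The short-circuit closure $\s(x)$ of a pure braid on an odd number of strands joins the strands $2i-1$ and $2i$ at the bottom, and the strands $2i$ and $2i+1$ at the top. It is a long knot, which runs down the odd strands and up the even ones. Mostovoy and Stanford \cite[Theorem 2]{ms} proved that $\s\colon\p{\infty}\to\K$ is onto, and that there are subgroups $H^T,H^B\subset\p{\infty}$ such that
\begin{equation}\label{eq:markov}
\s(x)=\s(y)\iff x\in H^TyH^B .
\end{equation}

Let $\tau_0$ be the endomorphism of $\p{\infty}$ that shifts a braid two strands to the right. For $k\geq1$ let $\tau_k$ replace the $k$-th strand by three parallel ones. A subgroup is \emph{stable under strand-tripling} if every $\tau_k$, $k\geq 0$, maps it into itself. For all sufficiently large $l$ we have
\begin{equation}\label{eq:sum}
\s(x)\#\s(y)=\s(x\,\tau_0^l(y)).
\end{equation}

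Let $\N$ be a normal subgroup of $\p{\infty}$. The knots $\s(y)$ and $\s(hy)$, where $h\in\N$, are called \emph{$\N$-equivalent}. By \eqref{eq:markov} this is an equivalence relation, and the class of the unknot is $\s(\N)$. By \eqref{eq:sum} and the commutativity of $\#$, the relation is compatible with connected sum.

The following observation is standard; compare \cite[Section 2.4]{cms}.

\begin{lem}\label{lem:box}
Suppose that $\N\subset\p{\infty}$ is normal in $B_\infty$. If $K'$ is obtained from $K$ by replacing a trivial braid in a box by $h\in\N$, with any orientation of the strands, then $K$ and $K'$ are $\N$-equivalent.
\end{lem}

\begin{proof}
Make the box vertical, pull the maxima of the long knot above it, and pull the minima below it. Then move the maxima among themselves, and likewise the minima, so that the knot traverses them from left to right. This gives braids $b_1,b_2$ with $b_1b_2$ pure, $K=\s(b_1b_2)$ and $K'=\s(b_1hb_2)$. Now $b_1hb_2=(b_1hb_1^{-1})b_1b_2$.
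\end{proof}

\subsection{Local subgroups.}
Let $\alpha$ be an increasing map of the positive integers to themselves. For $x\in\p{\infty}$, let $x_\alpha$ be the braid obtained by placing $x$ on the strands $\alpha(1),\alpha(2),\ldots$, in front of all the other strands, which remain vertical. Define ${}^{\alpha}x$ in the same way, with $x$ placed behind the other strands. These two braids are conjugates of $x$ by braids with the same permutation, so they are conjugate in $\p{\infty}$.

We call $\alpha$ \emph{even} if $\alpha(i)-i$ is always even, and \emph{odd} if it is always odd. Let $\bar x$ be the result of turning $x$ upside down by a half turn about the horizontal line in the plane of the diagram. A word for $\bar x$ in the $\sigma_i^{\pm1}$ is a word for $x$ read backwards.

\begin{defi}\label{def:local}
A normal subgroup $\G\subset\p{\infty}$ is \emph{local} if, for every $x\in\G$, it contains $x_\alpha$ for all even $\alpha$ and $\bar x_\alpha$ for all odd $\alpha$.
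\end{defi}

The maps $x\mapsto x_\alpha$ and $x\mapsto\bar x_\alpha^{-1}$ are endomorphisms of $\p{\infty}$. Hence if $\G$ is local, so is each $\gamma_k\G$. The same is true of stability under strand-tripling.

Let $\mu$ be any local move, oriented or not. Orient the strands of pure braids as in the short-circuit closure. Let $\G_\mu$ consist of the braids that can be made trivial, as tangles, by $\mu$, its inverse and isotopy. This is a normal subgroup. For even $\alpha$ the braid $x_\alpha$ contains a box with the oriented tangle $x$ in it. For odd $\alpha$ the braid $\bar x_\alpha$ contains the same oriented tangle upside down. Therefore \emph{$\G_\mu$ is always local}.

A concrete example of a local subgroup is the normal closure $\W_p$ of $\sigma_1^{2p}$ in $B_\infty$. By Lemma~\ref{lem:box}, $\W_p$-equivalence is generated by the insertion of $p$ full twists into two strands. For $p\geq2$ this subgroup is not stable under strand-tripling. To see this, take the Burau representation at $\zeta=e^{\pi i/p}$. Each $\sigma_i$ is diagonalizable with eigenvalues $1$ and $-\zeta$, so $\W_p$ acts trivially. The full twist $\Delta_m^2$ acts on the reduced Burau representation of $B_m$ as the scalar $\zeta^m$. So
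$$\tau_1(\sigma_1^{2p})=(\Delta_4^2\Delta_3^{-2})^p$$
has the eigenvalue $\zeta^{4p}\zeta^{-3p}=-1$, and does not lie in $\W_p$.

\subsection{Filtrations and finite-type invariants.}
By a \emph{filtration} we mean a sequence $\G=\G_1\supset\G_2\supset\cdots$ of normal subgroups of $\p{\infty}$ with $[\G_i,\G_j]\subset\G_{i+j}$. We write $\sim_n$ for $\G_n$-equivalence, and $\T=\s(\G)$ for the monoid of $\G$-trivial knots.

A \emph{relator of length $m\geq1$ and degree at least $d$} is an element
$$(x_1-1)\cdots(x_m-1)\in\Z[\G],\qquad x_i\in\G_{n_i},\quad n_1+\cdots+n_m\geq d.$$
Let $I_d$ be the span of all relators of degree at least $d$. It is an ideal of $\Z[\G]$, invariant under conjugation by $\p{\infty}$. Put
$$\F_d=\s\bigl(I_d\,\Z[\p{\infty}]\bigr)\subset\Z[\K].$$
An invariant with values in an abelian group has \emph{order less than $d$} if it vanishes on $\F_d$. When $\G_k=\gamma_k\G$, the ideal $I_d$ is the $d$-th power of the augmentation ideal, and we recover the $\G$-finite-type invariants of \cite{cms}. When moreover $\G=\p{\infty}$, these are the Vassiliev invariants.

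We shall use three simple facts. First, $K\sim_nL$ implies $K-L\in\F_n$. Second, $\F_d$ is an ideal for connected sum, by \eqref{eq:sum}. Third,
\begin{equation}\label{eq:trivial}
\F_d\cap\Z[\T]=\s(I_d).
\end{equation}
Indeed, each generator $\s(ry)$ of $\F_d$, with $r\in I_d$ and $y\in\p{\infty}$, is supported on the $\G$-equivalence class of $\s(y)$. If this class is $\T$, then $y=agb$ with $a\in H^T$, $g\in\G$ and $b\in H^B$. In that case $\s(ry)=\s(a^{-1}ra\,g)\in\s(I_d)$.

\begin{defi}\label{def:mobile}
A filtration is \emph{mobile} if the following holds for all $k$ and $N$ and every $u\in\G_k\cap\p{N}$. There exist finitely many braids $u_i\in\G_k$, signs $\varepsilon_i$, and endomorphisms $\theta_i$ of $\p{\infty}$ mapping each $\G_j$ into itself, such that
\begin{equation}\label{eq:mobile}
\s(uv)-\s(u)\#\s(v)=\sum_i\varepsilon_i\,\s\bigl(u_i\theta_i(v)-\theta_i(v)u_i\bigr)
\end{equation}
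in $\Z[\K]$, for all $v\in\p{N}$.
\end{defi}

\begin{prop}\label{prop:mobile}
A filtration is mobile if all its terms are local, or if all its terms are stable under strand-tripling.
\end{prop}

Let $A_n$ be the monoid $\T/{\sim_n}$, and let $\pi\colon\Z[\T]\to\Z[A_n]$ be the projection. Let $J_d\subset\Z[A_n]$ be the span of the images of the products
$$(K_1-1)\#\cdots\#(K_m-1),\qquad K_i\in\s(\G_{n_i}),\quad n_1+\cdots+n_m\geq d .$$

\begin{thm}\label{thm:general}
For a mobile filtration and every $n\geq1$:
\begin{enumerate}
\item $A_n$ is an abelian group;
\item $\pi$ induces an isomorphism $\Z[\T]/\s(I_n)\cong\Z[A_n]/J_n$, and the projection $\T\to A_n$ is an additive invariant of order less than $n$;
\item if $K\#K^*\in\T$ for some $K^*$, then for any knot $L$ we have $K\sim_nL$ if and only if $K-L\in\F_n$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} follows by applying these two statements to $\G_k=\gamma_k\G$. They are proved in the next section.

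\section{Groups of knots via open books}

\subsection{Proof of Proposition~\ref{prop:mobile}.}
Fix $u,v\in\p{N}$. By a \emph{copy} of $u$ we mean a braid $u_\alpha$ with $\alpha$ even, or a braid ${}^{\alpha}\bar u$ with $\alpha$ odd. Let $u'$ and $v'$ be copies of $u$ and $v$, and consider the closure of $u'v'$ or of $v'u'$. It passes $N$ times through the box containing $u$ and $N$ times through the box containing $v$. We call these passages \emph{feet}. The feet of each box are met in their natural order, so the order of all $2N$ feet along the knot is a shuffle of two sequences of length $N$.

\begin{lem}\label{lem:pages}
The isotopy class of the closure depends only on $u$, $v$ and the shuffle. In particular, it does not otherwise depend on the copies, or on which of them is on top.
\end{lem}

\begin{proof}
Use coordinates $(t,h,z)$, where $h$ is the height and $z$ increases towards the reader. Draw the closure of the trivial braid as the curve
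$$Z=\{h=\cos\pi t,\ z=0\},$$
flattened outside a large interval. Its $k$-th strand lies over $k-1\leq t\leq k$.

The braid $u_\alpha$ is inserted at a height $h_0\in(-1,1)$ as follows. Take short arcs of $Z$ around the points where the strands $\alpha(1),\ldots,\alpha(N)$ have height $h_0$. Pull them forward along bands parallel to the $z$-axis until they reach $z=1$. Then put $u$ in a thin box just in front of the line $\{h=h_0,\ z=1\}$. For ${}^{\alpha}\bar u$ we pull the arcs back to $z=-1$ instead. Call the box together with its $N$ bands an \emph{attachment}. Our knot is $Z$ with two attachments, made at different heights.

Apply the homeomorphism
$$\Phi(t,h,z)=\bigl(t,\ h-\max(0,1-|z|)\cos\pi t,\ z\bigr),$$
which is isotopic to the identity. It takes $Z$ to the $t$-axis and fixes the boxes. It takes the cores of the bands at height $h_0$ to segments perpendicular to the axis, lying in the half-plane $h=h_0|z|$ on the appropriate side of $z=0$. So the two attachments now lie along two different half-planes bounded by the axis, and they meet the axis in disjoint intervals.

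We claim that all copies of $u$ give the same attachment, up to rotation about the axis and sliding of the bands along it. The $i$-th band of $u_\alpha$ has become
$$\{(t,\,z\cos\pi t,\,z): 0\leq z\leq 1,\ t\text{ near }t_i\},$$
where $t_i$ is the position of the foot. It makes a quarter turn on its way from the axis to the box. The direction of this turn is given by the sign of the slope of $Z$ at $t_i$, that is, by the parity of $\alpha(i)$. For even $\alpha$ this is the parity of $i$. This proves the claim for the copies $u_\alpha$, at any height.

For the remaining copies, consider the rigid motion
$$R(t,h,z)=(t+1,-h,-z).$$
It preserves the oriented curve $h=\cos\pi t$, $z=0$, and commutes with $\Phi$. It takes the attachment of $u_\alpha$ at height $h_0$ to the attachment of ${}^{\alpha+1}\bar u$ at height $-h_0$. Every odd map has the form $\alpha+1$ with $\alpha$ even. Since $R$ is a half turn about the axis followed by a translation along it, the claim follows.

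Now take two configurations with the same shuffle. Rotate the two half-planes of the first configuration to those of the second, keeping them distinct. Then slide the $2N$ bands along the axis to their new positions, preserving their order. The two attachments never meet during this motion, so it is an isotopy between the two knots.
\end{proof}

Suppose that all the $\G_j$ are local, and let $u\in\G_k\cap\p{N}$. All copies of $u$ then belong to $\G_k$. Every shuffle $w$ is realized by suitable copies; let $K_w$ be the corresponding knot. The knot $\s(uv)$ is one of the $K_w$. By \eqref{eq:sum} so is $\s(u)\#\s(v)$. The two shuffles are joined by a sequence of steps, independent of $u$ and $v$, each of which interchanges a foot of $u$ with an adjacent foot of $v$.

Consider a step from $w$ to $w'$ that interchanges the $i$-th foot of $u$ and the $j$-th foot of $v$. Choose an even map $\beta$, and a map $\alpha$ which is even or odd according to the parity of $i-j$, with the following properties:
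\begin{itemize}
\item $\alpha(i)=\beta(j)$;
\item apart from this coincidence, the numbers $\alpha(1),\ldots,\alpha(N),\beta(1),\ldots,\beta(N)$ are distinct and are ordered as in $w$.
\end{itemize}
This is possible because we may leave as many unused strands as we like. Let $u'$ be the copy of $u$ defined by $\alpha$. The two feet in question lie on one strand, so their order is decided by which copy is on top. Thus $u'v_\beta$ and $v_\beta u'$ realize $w$ and $w'$, in some order. By Lemma~\ref{lem:pages},
$$K_w-K_{w'}=\pm\,\s(u'v_\beta-v_\beta u').$$
The endomorphism $v\mapsto v_\beta$ preserves each $\G_j$, and neither $u'$, $\beta$ nor the sign depends on $v$. Summing over the steps gives \eqref{eq:mobile}.

Suppose instead that all the $\G_j$ are stable under strand-tripling. It is shown in \cite[Section 3.1]{cms} that for $u\in\G_k$ one has $\tau_0(u)\in(H^T\cap\G_k)\,u\,(H^B\cap\G_k)$. Iterating, we get $\tau_0^l(u)=aub$ with $a\in H^T$ and $b\in H^B\cap\G_k$. For $l$ large, $\tau_0^l(u)$ commutes with every $v\in\p{N}$, so $\s(u)\#\s(v)=\s(ubv)$. Since $\s(vub)=\s(vu)$, we obtain
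$$\s(uv)-\s(u)\#\s(v)=\s(uv-vu)-\s\bigl((ub)v-v(ub)\bigr).$$
This has the form \eqref{eq:mobile}. \qed

\subsection{Proof of Theorem~\ref{thm:general}.}

\begin{lem}\label{lem:group}
$A_n$ is an abelian group.
\end{lem}

\begin{proof}
Let $u\in\G_k$, and apply \eqref{eq:mobile} with $v=u^{-1}$. The braids $u_i\theta_i(v)$ and $\theta_i(v)u_i$ agree modulo $\G_{2k}$. So the right-hand side vanishes in $\Z[\K/{\sim_{2k}}]$, and therefore
$$\s(u)\#\s(u^{-1})\in\s(\G_{2k})\subset\s(\G_{k+1}).$$
The knots of $\s(\G_n)$ are trivial in $A_n$. By downward induction on $k$, every knot of $\s(\G_k)$ is invertible in $A_n$.
\end{proof}

\begin{lem}\label{lem:split}
Let $u\in\G_k$, and let $r$ be a relator of length $m-1\geq1$ and degree at least $e$. Then
$$\s\bigl((u-1)r\bigr)-(\s(u)-1)\#\s(r)$$
is a linear combination of closures of relators of two kinds: those of length $m-1$ and degree at least $k+e$, and those of length $m$ and degree at least $k+e+1$.
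\end{lem}

\begin{proof}
The difference equals $\s(ur)-\s(u)\#\s(r)$. Choose $N$ so that $\p{N}$ contains all the braids involved. By \eqref{eq:mobile} and linearity, the difference is a combination of elements $\s(u'r'-r'u')$. Here $u'\in\G_k$, and $r'=(y_1-1)\cdots(y_{m-1}-1)$ is a relator of degree at least $e$. We have
$$u'r'-r'u'=\sum_j(y_1-1)\cdots(y_{j-1}-1)\,(u'y_j-y_ju')\,(y_{j+1}-1)\cdots(y_{m-1}-1)$$
and
$$u'y_j-y_ju'=([u',y_j]-1)+([u',y_j]-1)(y_ju'-1).$$
If $y_j\in\G_l$, then $[u',y_j]\in\G_{k+l}$ and $y_ju'\in\G_1$. So the two summands give relators of the two stated kinds.
\end{proof}

\begin{lem}\label{lem:J}
For every $d\geq1$ we have $\pi\s(I_d)=J_d$.
\end{lem}

\begin{proof}
We first show that $\pi\s$ takes each relator of length $m$ and degree at least $d$ into $J_d$. We use induction on $m$ and, for fixed $m$, downward induction on $d$. The case $m=1$ is the definition of $J_d$. If $d>m(n-1)$, then some factor of the relator is $x-1$ with $x\in\G_n$, and $\pi\s$ takes the relator to zero.

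For the inductive step, write the relator as $(u-1)r$ with $u\in\G_k$ and $r$ of degree at least $e$, where $k+e\geq d$. By induction on the length, $\pi\s(r)\in J_e$. Hence $\pi\bigl((\s(u)-1)\#\s(r)\bigr)\in J_d$. The remaining terms in Lemma~\ref{lem:split} are shorter, or have the same length and degree at least $d+1$. So their images also lie in $J_d$.

Conversely, Lemma~\ref{lem:split} shows that $(\s(u)-1)\#\s(I_e)\subset\s(I_{k+e})$ for $u\in\G_k$. By induction on the number of factors, all the products spanning $J_d$ lie in $\pi\s(I_d)$.
\end{proof}

Part (1) of the theorem is Lemma~\ref{lem:group}.

The kernel of $\pi$ is spanned by differences of $\G_n$-equivalent knots, so it lies in $\s(I_n)$ by \eqref{eq:trivial}. Together with Lemma~\ref{lem:J}, this gives the isomorphism in (2). Now consider the linear map $\Z[A_n]\to A_n$ which is the identity on $A_n$. It kills every product $(a_1-1)\cdots(a_m-1)$ with $m\geq2$. The generators of $J_n$ with $m=1$ are already zero in $\Z[A_n]$. So this map kills $J_n$, and the projection $\T\to A_n$ vanishes on $\s(I_n)$. This proves (2).

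For (3), suppose that $K-L\in\F_n$. The coefficients of an element of $\F_n$ sum to zero on each $\G$-equivalence class, so $K$ and $L$ are $\G$-equivalent. Thus $K\#K^*$ and $L\#K^*$ lie in $\T$. Their difference lies in $\F_n$, so $K\#K^*\sim_nL\#K^*$ by \eqref{eq:trivial} and (2). By (1) there is a knot $M$ with $K\#K^*\#M\sim_n1$. Then
$$K\sim_n(K\#K^*)\#K\#M\sim_n(L\#K^*)\#K\#M\sim_nL .$$
The converse was noted before \eqref{eq:trivial}. \qed

\medskip

Theorem~\ref{thm:main} applies to $\G_\mu$ for every move $\mu$. However, if $\mu$ is not the insertion of a pure braid, then $\G_\mu$-equivalence may be finer than equivalence under $\mu$ itself. We do not settle the following question.

\begin{problem}
Let $\mu$ replace one trivial tangle by another, and define finite-type invariants by alternating sums over disjoint $\mu$-moves. Do the knots that $\mu$ can untie always form a group modulo the invariants of bounded order?
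\end{problem}

\section{Two counterexamples}\label{sec:examples}

\subsection{Normality is not enough.}

\begin{prop}
There is a normal subgroup $\G\subset\p{\infty}$ with $\tau_0(\G)\subset\G$, and a $\G$-trivial knot which has the same invariants of order less than $2$ as the unknot but is not $\gamma_2\G$-trivial.
\end{prop}

\begin{proof}
Let $x$ be the braid $\sigma_1^2$ placed on the strands $1$ and $4$, in front of the others. Let $\G$ be the normal closure in $\p{\infty}$ of the braids $\tau_0^i(x)$, $i\geq0$. These are standard generators of $\p{\infty}$ on the pairwise disjoint pairs of strands $\{2i+1,2i+4\}$. Such generators commute modulo $\gamma_3\p{\infty}$, so $\gamma_2\G\subset\gamma_3\p{\infty}$. Hence the Conway coefficient $c_2$ is an invariant of $\gamma_2\G$-equivalence.

Put $y=\tau_0(x)$. Both $\s(x)$ and $\s(y)$ are unknots, so
$$\s(xy)-1=\s\bigl((x-1)(y-1)\bigr)\in\F_2 .$$
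Up to sign, the right-hand side is a singular knot with two double points. Its chords join the strands $1,4$ and the strands $3,6$, so they cross. Therefore $c_2(\s(xy))=\pm1$, and $\s(xy)$ is the required knot.
\end{proof}

\subsection{Invertibility is needed.}

\begin{prop}
For the local subgroup $\G=\W_3$ there are two knots which have the same invariants of order less than $2$ but are not $\gamma_2\G$-equivalent.
\end{prop}

\begin{proof}
Let $x=\sigma_2^{-1}\sigma_1^2\sigma_2$, so that $x^3\in\G$. The knot $T_k=\s(x^k)$ is a two-bridge knot of determinant $|2k-1|$. Put $K=T_2\#T_2$ and $L=T_5\#T_{-1}$. Then
$$L-K=(T_5-T_2)\#(T_{-1}-T_2)+T_2\#\s\bigl((x^3-1)^2x^{-1}\bigr).$$
Both terms lie in $\F_2$; for the first one, use \eqref{eq:sum} and $\tau_0(\G)\subset\G$.

Braids act on Fox colourings through the Burau representation at $-1$. In this representation the elements of $\G$ are congruent to the identity modulo $3$. So those of $\gamma_2\G$ are congruent to the identity modulo $9$, and the number of Fox $9$-colourings is an invariant of $\gamma_2\G$-equivalence. The double branched covers of $K$ and $L$ have first homology $\Z/3\oplus\Z/3$ and $\Z/9\oplus\Z/3$. Thus $K$ has $81$ colourings and $L$ has $243$.
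\end{proof}

\section{The derived series}

We prove Theorem~\ref{thm:derived} by writing Habiro's moves as commutators that can be rebracketed at will.

\subsection{One-branched moves as braids.}
We use the terminology of \cite{ty1}. Two local moves are \emph{equivalent} if they differ by an orientation-preserving homeomorphism of the ball and by isotopies fixing its boundary. To \emph{double} a component of a move, one replaces it in both tangles by two clasped arcs in its tubular neighbourhood. Each new arc has both of its endpoints at one end of the tube. A $C_1$-move is a crossing change, and a $C_{n+1}$-move is a double of a $C_n$-move.

Knots with the same Vassiliev invariants of order less than $n$ are related by $C_n$-moves \cite{g2,habiro}. By a result of Habiro, proved in \cite[Lemma 2.1 and Corollary 2.3]{ty1}, it is enough to use \emph{one-branched} moves. These are the moves in which each doubling after the first is applied to one of the two arcs created by the previous doubling.

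Consider $2n$ strands, and let $C$ be the tangle that closes off the pairs $(2i,2i+1)$, $1\leq i<n$, at the bottom. For $i<n$, let $a_i$ be the pure braid in which the strand $2i-1$ goes once around the untwisted pair $(2i,2i+1)$, in either direction. Let $a_n=\sigma_{2n-1}^{\pm2}$. Then
\begin{equation}\label{eq:path}
[a_i,a_j]=1\quad\text{for }|i-j|\geq2,\qquad\qquad a_iC=C\quad\text{for }i<n.
\end{equation}
The first relation holds because the braids involve disjoint blocks of strands. For the second, pull the minimum of the pair $(2i,2i+1)$ upwards.

\begin{lem}\label{lem:model}
Every one-branched $C_n$-move is equivalent to the move
$$a_2\cdots a_nC\ \longleftrightarrow\ a_1a_2\cdots a_nC$$
for some choice of the directions of the $a_i$.
\end{lem}

\begin{proof}
We prove a little more by induction. Given either of the two most recently created components and either of its ends, we can arrange that this component is the strand $2n$ and that this end is at the bottom. For $n=1$ this follows from the symmetries of the move $1\leftrightarrow\sigma_1^{\pm2}$.

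Suppose that the next move is obtained by doubling the strand $2n$, and that one of the two new arcs is given. Call it the hook. By induction we may assume that the endpoints of the hook are at the bottom. Slide the clasp down the tube, below all the $a_i$. The other new arc is then a parallel pair $(2n,2n+1)$ closed off at the bottom, and $a_n$ has become the braid in which the strand $2n-1$ goes around this pair. The hook is a short arc passing once through the minimum of the pair.

Move one endpoint of the hook along the boundary of the ball to the top right, in the same way in both tangles. The hook becomes a strand $2n+2$, which clasps the strand $2n+1$ by $a_{n+1}=\sigma_{2n+1}^{\pm2}$. Either endpoint may be moved, and the choice affects only the sign.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:derived}.}
For $1\leq i\leq j\leq n$ put
$$e(i,j)=a_i^{\,a_{i+1}\cdots a_j},\qquad e(i,i-1)=1,\qquad d(i,j)=e(i,j)\,e(i,j-1)^{-1}.$$

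\begin{lem}\label{lem:bracket}
The braid $d(i,j)$ lies in every commutator subgroup of weight $j-i+1$.
\end{lem}

\begin{proof}
Let $i\leq k<j$. By induction on the weight, it suffices to show that $d(i,j)$ is conjugate to a commutator of $d(i,k)^{\pm1}$ and $d(k+1,j)^{\pm1}$.

Write $u=d(i,k)$ and $f=e(i,k-1)$, so that $e(i,k)=uf$. By \eqref{eq:path}, $f$ commutes with $a_{k+1},\ldots,a_j$, and $u$ commutes with $a_{k+2},\ldots,a_j$. Hence for $k\leq l\leq j$,
$$e(i,l)=u^{a_{k+1}\cdots a_l}f=u^{e(k+1,l)}f .$$
Take $l=j$ and $l=j-1$, and use $e(k+1,j)=d(k+1,j)\,e(k+1,j-1)$. This gives
$$d(i,j)=\bigl(u^{d(k+1,j)}u^{-1}\bigr)^{e(k+1,j-1)},$$
as required.
\end{proof}

Let $\N$ be a commutator subgroup of weight $n$. It lies in $\gamma_n\p{\infty}$, so $\N$-equivalent knots have the same Vassiliev invariants of order less than $n$.

For the converse, note that $e(1,n-1)$ is a word in $a_1,\ldots,a_{n-1}$. So $e(1,n-1)\,C=C$ by \eqref{eq:path}, and
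$$a_1a_2\cdots a_nC=a_2\cdots a_n\,e(1,n)\,C=a_2\cdots a_n\,d(1,n)\,C .$$
By Lemmas~\ref{lem:model} and~\ref{lem:bracket}, every one-branched $C_n$-move is therefore the insertion of a braid of $\N$ into a box. The subgroup $\N$ is normal in $B_\infty$, so by Lemma~\ref{lem:box} the move is an $\N$-equivalence. \qed

\begin{problem}
For which local subgroups $\G$ do the $k$-th derived subgroup of $\G$ and $\gamma_{2^k}\G$ define the same equivalence of knots?
\end{problem}

\section{Doubled-delta invariants of order zero}

Let $D_k$ be the $\Z$-module of closed Jacobi diagrams of degree $k$, modulo the separated diagrams and the diagrams with an insulated vertex. An \emph{insulated} vertex is one that is neither on the Wilson loop nor adjacent to it. We quote three facts from \cite[Sections 5.1 and 5.2]{cms}.
\begin{enumerate}
\item[(a)] If an additive Vassiliev invariant of order at most $k$ is an invariant of $S$-equivalence, then its weight system factors through $D_k$. This holds for any group of values.
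\item[(b)] For $k\geq2$, the module $D_k$ is isomorphic to $\Z$ if $k$ is even and to $\Z/2$ if $k$ is odd.
\item[(c)] The invariant $pc_{2j}$ is the sum of $\pm c_{2j}$ and a polynomial in the lower Conway coefficients. It is an additive integer invariant of order $2j$, with non-zero weight system. For $j\geq2$, its reduction modulo $2$ has order $2j-1$ and a non-zero weight system in that degree.
\end{enumerate}
It follows that the weight systems in (c) are injective on $D_{2j}$ and $D_{2j-1}$ respectively.

Let $Q_n$ be the set of knots modulo the relation generated by $S$-equivalence and $\gamma_{n+1}\p{\infty}$-equivalence. Both relations are compatible with connected sum. So $Q_n$ is a quotient of Goussarov's group, and the projection $q_n\colon\K\to Q_n$ is an additive Vassiliev invariant of order at most $n$. In particular, $Q_1=0$.

\begin{prop}\label{prop:Q}
For $m\geq1$, the maps
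\begin{align*}
(pc_2,\ldots,pc_{2m})&\colon Q_{2m}\to\Z^m,\\
(pc_2,\ldots,pc_{2m},\ pc_{2m+2}\bmod2)&\colon Q_{2m+1}\to\Z^m\oplus\Z/2
\end{align*}
are isomorphisms.
\end{prop}

\begin{proof}
Denote the map on $Q_n$ by $\Pi_n$. It is a well-defined homomorphism by (c). It is onto by (c) and the fact that every polynomial in $1+z^2\Z[z^2]$ is the Conway polynomial of a knot.

We prove injectivity by induction on $n$. The value of $\Pi_n$ determines that of $\Pi_{n-1}$. So the kernel of $\Pi_n$ lies in the kernel $E$ of $Q_n\to Q_{n-1}$; for $n=2$ this holds because $Q_1=0$.

The group $E$ consists of the classes of $\gamma_n\p{\infty}$-trivial knots. For such a knot $K$, the difference $K-1$ is a combination of singular knots with $n$ double points. By (a), the weight system of $q_n$ is therefore a surjection $D_n\to E$. Its composition with the last coordinate of $\Pi_n$ is the weight system of $pc_n$ if $n$ is even, and of $pc_{n+1}\bmod2$ if $n$ is odd. This composition is injective, so $\Pi_n$ is injective on $E$.
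\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
The invariant $f$ is constant on $S$-equivalence classes and on $\gamma_{n+1}\p{\infty}$-equivalence classes. So it factors through $Q_n$, and it does so by a homomorphism if it is additive. Now apply Proposition~\ref{prop:Q}.
\end{proof}

\end{document}
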